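\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}
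\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\title[Quot schemes of Fano type on curves]{Quot schemes of Fano type on smooth projective curves: effective and sharp degree bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a vector bundle of rank $r$ on a complex curve $C$ of genus $g\geq2$, and let $\cQ_L$ be a fiber of $\Quot_C(E,k,n)\to\Pic^n(C)$, where $0\le k\le r-2$. Gangopadhyay and Ito proved that $\cQ_L$ is a Mori dream space for $n\gg0$ and computed its cones of divisors. We prove that $\cQ_L$ is of Fano type, with an explicit bound on $n$, for all $E$ and $L$. For $E$ very stable and $L$ general, the condition $n-k\mu(E)\geq\max\{k,r-k\}(g-1)$ suffices, unless $r=2k$ and equality holds. For such $E$ and $L$ we also find the exact range of $n$ in which their description of the cones is valid. In the excluded case, if $(g,r)\neq(2,4)$, the general $\cQ_L$ is smooth and irreducible but is not a Mori dream space.
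\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $E$ be a vector bundle of rank $r$ and degree $e$ on a smooth complex projective curve $C$ of genus $g$. The quotients of $E$ of rank $k$ and degree $n$ form a projective scheme $\cQ=\Quot_C(E,k,n)$. Taking the determinant of the quotient defines a morphism $\det:\cQ\to\Pic^n(C)$, whose fibers we denote by $\cQ_L$.

For the trivial bundle on $\PP^1$, Ito \cite{Ito} showed that $\cQ$ is a Mori dream space in the sense of Hu and Keel \cite{HK}. He also showed that it is \emph{of Fano type}, that is, $-(K_{\cQ}+\Delta)$ is ample for some klt pair $(\cQ,\Delta)$. For $\Q$-factorial varieties the second property implies the first \cite{BCHM}.

For $g\geq2$ and $n\gg0$, the scheme $\cQ$ is irreducible by \cite{BDW}, \cite{PR}, and $\cQ$ and $\cQ_L$ are locally factorial by \cite{GS1}. When $E$ is trivial, the nef and effective cones of $\cQ_L$ were found in \cite{GS2}, and the Fano cases were identified there as those with $r=2k+1$. Gangopadhyay and Ito \cite[Theorems 1.1, 1.2]{GI} treated arbitrary $E$. Using moduli spaces of stable pairs, whose variation in rank two was studied in \cite{Tha}, \cite{BDW}, they constructed all small $\Q$-factorial modifications (SQMs) of $\cQ_L$ and proved that $\cQ_L$ is a Mori dream space. Their theorem assumes that $n$ exceeds an unspecified number depending on $C$, $E$ and $k$.

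In this article we strengthen the conclusion of that theorem to the Fano type property, and we study how large $n$ has to be. We fix the following notation.
\begin{itemize}
\item $g\geq2$ and $h=g-1$.
\item $0\le k\le r-2$, $s=r-k$, $d=n-e$, and $\tilde L=L\otimes\det E^\vee$.
\item $\nu=n-k\mu(E)=d+s\mu(E)$ and $w=\mu_{\max}(E)-\mu_{\min}(E)$.
\item $a=r(\nu-sh)$ and $b=r(\nu-kh)$.
\end{itemize}
For a point $0\to S\to E\to Q\to0$ of $\cQ$ we have $a=\chi(S,E)$ and $b=\chi(E,Q)$, so $a$ and $b$ are integers. A bundle $E$ is \emph{very stable} if there is no non-zero nilpotent map $E\to E\otimes\omega_C$. A general bundle is very stable \cite{Lau}. We consider two hypotheses.
\begin{itemize}
\item[(A)] $E$ and $L$ are arbitrary, and $\nu>2r(g+w)$.
\item[(B)] $E$ is very stable, $L$ is general, and $\nu\geq\max\{k,s\}h$, that is, $a,b\geq0$.
\end{itemize}

\begin{theorem}\label{thm_Fano}
Assume \textup{(A)}, or assume \textup{(B)} and $(a,b)\neq(0,0)$. Then $\cQ$ and $\cQ_L$ are locally factorial varieties with canonical singularities, $\cQ_L$ is of Fano type, and $\cQ$ is of Fano type over $\Pic^n(C)$. In particular, $\cQ_L$ is a Mori dream space and $\det$ is a Mori dream morphism.
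\end{theorem}

To describe the cones, let $\cF$ be the dual of the universal subsheaf, let $\pi$ be the projection along $C$, and fix $x\in C$. Following \cite{GI}, put $\lambda=\det\cF_x$, $\eta=\det R\pi_*\cF$, and
\[
\theta_\delta=\Big(\frac{d+\delta}{s}-h\Big)\lambda-\eta,\qquad
\theta'_\delta=\Big(\frac{n+\delta}{k}+h\Big)\lambda+\eta,\qquad
\theta_\infty=\theta'_\infty=\lambda,
\]
where $\theta'_\delta$ is defined for $k\geq1$. Let $M_{\delta,L}$ be the moduli space of $\delta$-semistable pairs $E^\vee\to F$ with $\rk F=s$ and $\det F\simeq\tilde L$. Let $\delta_1<\dots<\delta_N$ be the positive values across which this space changes, and put $\delta_0=0$, $\delta_{N+1}=\infty$. We write $\mathsf M_i$ for $M_{\delta,L}$ with $\delta\in(\delta_{i-1},\delta_i)$ generic. For $k\geq2$, define $\delta'_j$ and $\mathsf M'_j$ in the same way from pairs $E\to F'$ with $\rk F'=k$ and $\det F'\simeq L$. The cone spanned by two classes is denoted by $\langle\ ,\ \rangle$.

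\begin{theorem}\label{thm_cones}
\textup{(1)} Assume \textup{(A)}, or assume \textup{(B)} and $a,b\geq2$. Then $\Pic(\cQ_L)=\Z\lambda\oplus\Z\eta$. The $\mathsf M_i$, and the $\mathsf M'_j$ if $k\geq2$, are SQMs of $\cQ_L$, with
\[
\Nef(\mathsf M_i)=\langle\theta_{\delta_{i-1}},\theta_{\delta_i}\rangle,\qquad
\Nef(\mathsf M'_j)=\langle\theta'_{\delta'_{j-1}},\theta'_{\delta'_j}\rangle .
\]
Furthermore,
\[
\Mov(\cQ_L)=\begin{cases}\langle\theta_0,\lambda\rangle&\text{if }k\le1,\\ \langle\theta_0,\theta'_0\rangle&\text{if }k\geq2,\end{cases}
\qquad
\Eff(\cQ_L)=\begin{cases}\langle\theta_0,\lambda\rangle&\text{if }k=0,\\ \langle\theta_0,\theta'_0\rangle&\text{if }k\geq1.\end{cases}
\]

\textup{(2)} Let $E$ be very stable and $L$ general, and let $n$ be any integer with $\min\{a,b\}\le1$. Then one of $\theta_0,\theta'_0$ is big on every component of $\cQ_L$. Hence the conclusion of \textup{(1)} fails.
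\end{theorem}

The formulas in (1) are those of \cite[Theorem 1.2]{GI}; what is new is their range of validity. For very stable $E$ and general $L$, they hold if and only if
\[
rn-ke\ \geq\ r\max\{k,r-k\}(g-1)+2 .
\]
For semistable $E$, hypothesis (A) reads $\nu>2rg$, which is within a constant factor of this bound.

The equality $a=b=0$ means that $r=2k$ and $n=kh+e/2$. Our last result shows that this case has to be excluded from Theorem \ref{thm_Fano}. It also shows that the assumption $n\gg0$ in \cite{GI} cannot be replaced by the assumption that $\cQ_L$ is smooth and irreducible of the expected dimension.

\begin{theorem}\label{thm_CY}
Assume $a=b=0$ and $(g,r)\neq(2,4)$, and let $(E,L)$ be general. Then $\cQ_L$ is a smooth irreducible variety of dimension $(k^2-1)h-1$ with $K_{\cQ_L}\equiv0$, and it has a birational automorphism of infinite order. The classes $\lambda,\theta_0$ span a plane in $N^1(\cQ_L)_\R$, which meets the pseudoeffective cone in
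\[
\{x\lambda+y\theta_0\mid k^2x^2+2k^2hxy+hy^2\geq0,\ x+hy\geq0\}.
\]
Both edges of this cone are irrational. In particular, $\cQ_L$ is not a Mori dream space.
\end{theorem}

We do not decide whether $\cQ_L$ is a Mori dream space when $\min\{a,b\}<0$, or when $a=b=0$ and $(g,r)=(2,4)$. We do not claim that the constant in (A) is optimal.

The use of stable pairs and the formula for the canonical class come from \cite{GI}. Our main tool is Proposition \ref{prop_jets}, which bounds the dimensions of all jet schemes of the spaces of pairs. It extends to jets the method of counting maps by their kernels and cokernels, used for instance in \cite{RT}. By Musta\c{t}\u{a}'s criterion \cite{Mus}, it controls the singularities of the model on which $-K$ is nef. That criterion has been applied to Brill--Noether loci in \cite{Zhu} and to moment maps in \cite{Bud}. The automorphism in Theorem \ref{thm_CY} is modeled on those of determinantal quartic surfaces \cite{FGGL} and of Calabi--Yau manifolds of Picard number two \cite{Ogu}.

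After the preliminaries in \S\ref{sec_prelim}, we estimate jet schemes in \S\ref{sec_jets} and construct the SQMs in \S\ref{sec_SQM}. Nef classes and canonical divisors are treated in \S\ref{sec_nef} and \S\ref{sec_canonical}. The three theorems are proved in \S\ref{sec_proof}.

\section{Preliminaries}\label{sec_prelim}

We write $\omega=\omega_C$. For coherent sheaves $U,V$ on $C$, Riemann--Roch gives
\[
\chi(U,V)=\rk U\deg V-\rk V\deg U-h\rk U\rk V .
\]

\subsection{$\delta$-stability}
A \emph{pair} is a vector bundle $F$ of rank $s$ and degree $d$ with a non-zero map $\alpha:E^\vee\to F$. Note that $\chi(E^\vee,F)=a$. Let $\mathfrak P$ be the stack of pairs, in which isomorphisms commute with $\alpha$. A subscript $L$ denotes the fiber where $\det F\simeq\tilde L$. The classes $\lambda,\eta,\theta_\delta$ are defined on $\mathfrak P$ by means of the universal bundle $\cF$.

Let $\delta\geq0$ and $\tau=(d+\delta)/s$. A pair is \emph{$\delta$-semistable} if
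\begin{itemize}
\item every non-zero subsheaf of $F$ has slope at most $\tau$, and
\item every quotient of $\coker\alpha$ of positive rank has slope at least $\tau$.
\end{itemize}
For $\delta>0$ this is a rewriting of the usual definition. For $\delta=0$ it says that $F$ is semistable. These pairs form an open substack $M_\delta\subset\mathfrak P$.

For all but finitely many $\delta>0$, which we call \emph{generic}, semistable pairs are stable and $M_\delta$ is a projective scheme \cite[Theorem 1.1]{Lin}. It is locally constant as a function of generic $\delta$. For $\delta\gg0$ it consists of the generically surjective pairs, and it is identified with $\cQ$ by $F=S^\vee$ \cite[Lemma 3.1]{GI}. The open subscheme $\cQ^\circ=\cQ\cap M_0$ is contained in every $M_\delta$.

If $\nu\geq0$, every $\delta$-semistable pair satisfies
\begin{equation}\label{eq_min}
\mu_{\min}(F)\geq-\mu_{\max}(E).
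\end{equation}
Indeed, a semistable quotient of $F$ either receives a non-zero map from $E^\vee$, or has slope at least $\tau\geq d/s\geq-\mu(E)$.

If $k\geq2$, we put $\cQ'=\Quot_C(E^\vee,s,d)$ and mark the objects attached to it by a prime. Its pairs are maps $E\to F'$ with $\rk F'=k$ and $\deg F'=n$, and $\cQ'_L$ is the fiber where $\det F'\simeq L$. Passing from $\cQ$ to $\cQ'$ preserves $\nu$, $w$, (A) and (B), and it exchanges $a$ and $b$.

\subsection{Local equations}\label{subsec_local}
Let $B$ be a scheme of finite type, and let $\mathcal U,\mathcal V$ be $B$-flat coherent sheaves on $B\times C$. There is a coherent sheaf $\mathcal H$ on $B$ with $\Hom(\mathcal H,\mathcal M)=\Hom(\mathcal U,\mathcal V\otimes\mathcal M)$ for all quasi-coherent $\mathcal M$ \cite[7.7.8]{EGA}. The cone $H(\mathcal U,\mathcal V)=\Spec\Sym\mathcal H$ parametrizes the maps $\mathcal U_p\to\mathcal V_p$ for $p\in B$.

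A \emph{chart} is a scheme $B$ which is a $\mathrm{GL}_N$-torsor over a non-empty open substack of finite type of the stack $\Bun_{s,d}$ of vector bundles. It is smooth and irreducible, and so are its non-empty fibers $B_L$. Locally on $B$, the complex $R\pi_*(E\otimes\cF)$ is a map of free modules $K^0\to K^1$. Then $H(E^\vee,\cF)$ is the kernel of this map, and $H(E,\cF^\vee\otimes\omega)$ is the kernel of its transpose. Hence every component of $\mathfrak P$ has dimension at least
\[
D=s^2h+a=k^2h+b,
\]
and $\mathfrak P$ is a local complete intersection (lci) where its dimension is $D$. The same holds for $\mathfrak P_L$ with $D-g$. Where $\dim\mathfrak P=D$, the Jacobian criterion and Serre duality show that
\begin{equation}\label{eq_smooth}
\mathfrak P\text{ is smooth at }(F,\alpha)\iff\alpha\psi\neq0\text{ for all non-zero }\psi:F\to E^\vee\otimes\omega .
\end{equation}

\subsection{Flags}\label{subsec_flags}
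Let $A=N_0\supset N_1\supset\dots\supset N_l\supset N_{l+1}=0$ be a flag of subsheaves of a vector bundle, and let $I_j=N_{j-1}/N_j$. Put
\begin{align*}
v(N_\bullet)&=\sum_{i<j}\chi(I_j,I_i),\\
\ob(N_\bullet)&=\dim\{\varphi:A\to A\otimes\omega\mid\varphi(N_j)\subset N_{j+1}\otimes\omega\text{ for }0\le j\le l\}.
\end{align*}
The stack of bundles with a flag of this type is smooth of dimension $v(N_\bullet)-\chi(A,A)$. The cokernel of the differential of the map forgetting the flag is dual to the above space of maps $\varphi$ (see \cite{Lau}, \cite[\S2.A]{HL}). Thus the scheme of flags in $A$ has dimension at least $v(N_\bullet)$ at $N_\bullet$, and its tangent space has dimension $v(N_\bullet)+\ob(N_\bullet)$.

If $A$ is very stable, then $\ob(N_\bullet)=0$. Hence every non-empty scheme of flags in $A$ is smooth of dimension $v(N_\bullet)$. In particular,
\begin{equation}\label{eq_vs}
\chi(N,A/N)\geq0\quad\text{for every subsheaf }N\subset A .
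\end{equation}

\subsection{Varieties of Fano type}
Let $X\to U$ be a surjective morphism of normal projective varieties with connected fibers. We say that $X$ is \emph{of Fano type over $U$} if $-(K_X+\Delta)$ is ample over $U$ for some klt pair $(X,\Delta)$. If $X$ is also $\Q$-factorial, then $X\to U$ is a Mori dream morphism; see \cite[Corollary 1.3.2]{BCHM} and \cite{Oht}. The following lemma is standard.

\begin{lemma}\label{lem_FT}
Let $X$ be $\Q$-factorial. Let $Y\dashrightarrow X$ be a birational map over $U$ from a projective klt variety, whose inverse contracts no divisor. If $-K_Y$ is nef and big over $U$, then $X$ is of Fano type over $U$.
\end{lemma}

\begin{proof}
By the base point free theorem, there is a klt pair $(Y,\Delta)$ with $K_Y+\Delta\sim_{\Q,U}0$. Its push-forward $(X,\Delta_X)$ is crepant to it, hence klt, and $\Delta_X$ is big over $U$. Write $\Delta_X\sim_{\Q,U}P+P'$ with $P$ ample and $P'$ effective. Then $(1-\varepsilon)\Delta_X+\varepsilon P'$ is the required boundary for small $\varepsilon>0$.
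\end{proof}

\section{Estimate of dimensions of jet schemes}\label{sec_jets}

Let $J_m(X)$ be the scheme of $\C[t]/(t^{m+1})$-points of $X$, and let $J_m(X)|_Z$ be its part over $Z\subset X$. We use the following form of \cite[Theorem 0.1, Propositions 1.4, 1.7]{Mus}.

\begin{theorem}[Musta\c{t}\u{a}]\label{thm_Mus}
Let $X$ be an lci scheme of pure dimension. Assume that $\dim J_m(X)|_{\operatorname{Sing}X}<(m+1)\dim X$ for all $m\geq0$. Then $X$ is normal and has canonical singularities.
\end{theorem}

\subsection{Chains}
Let $\phi:A\to G$ be a non-zero map of vector bundles. A \emph{chain} of length $l\geq1$ from $\phi$ is a sequence of non-zero maps $\phi_j:N_{j-1}\to T_{j-1}$, $1\le j\le l$, where
\[
N_0=A,\quad T_0=G,\quad\phi_1=\phi,\quad N_j=\ker\phi_j,\quad T_j=\coker\phi_j .
\]
Its \emph{defect} is $\chi(N_l,T_l)-\ob(N_\bullet)$. The sheaves $A/N_l$ and $\ker(G\to T_l)$ have the same positive rank and the same degree. We call these the rank and the degree of the chain.

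\begin{proposition}\label{prop_jets}
Let $B$ be a chart, for any rank and degree, with universal bundle $\cG$. Let $X$ be an open subset of $H(A,\cG)$ disjoint from the zero section, and put $\bar D=\dim B+\chi(A,G)$. Let $Z\subset X$ be a subset defined by conditions on the rank and degree of $\coker\phi$. Assume that all chains from points of $X$ have defect at least $c$, and that the chains of length one from points of $Z$ have defect at least $c'\geq c$. Then for all $m\geq0$,
\[
\dim J_m(X)\le(m+1)(\bar D-c),\qquad\dim J_m(X)|_Z\le m(\bar D-c)+\bar D-c'.
\]
\end{proposition}

\begin{proof}
Put $X_0=X$. Given $X_{l-1}$, let $\Sigma_l$ be any of the finitely many strata of the flattening stratification for the cokernel of the universal map. Over $\Sigma_l$, the kernel $\mathcal N_l$ and the cokernel $\mathcal T_l$ are flat and commute with base change. Put $H_l=H(\mathcal N_l,\mathcal T_l)$, and let $X_l\subset H_l$ be the complement of the zero section. The points of $\Sigma_l$ are chains of length $l$.

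\begin{claim}\label{claim_tangent}
The tangent space of $\Sigma_l$ at a chain has dimension $\bar D$ minus the defect.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim_tangent}]
The scheme $\Sigma_l$ is open in the scheme parametrizing a point of $B$, a flag $N_\bullet$ in $A$, a filtration $0=G_0\subset G_1\subset\dots\subset G_l\subset G$, and isomorphisms $I_j\simeq G_j/G_{j-1}$ for $j\le l$. Given $N_\bullet$, the filtered sheaf $G$ is obtained by choosing $T_l=G/G_l$ and forming successive extensions. Since $\Ext^2$ vanishes on $C$, these choices are unobstructed. So the projection from $\Sigma_l$ to the scheme of flags is smooth, of relative dimension
\[
\dim B+\chi(G,G)-\chi(T_l,G)-\sum_{i<j\le l}\chi(I_j,I_i).
\]
Add $v(N_\bullet)+\ob(N_\bullet)$ and use $[G]-[T_l]=[A]-[N_l]$. The sum is $\bar D-\chi(N_l,T_l)+\ob(N_\bullet)$.
\end{proof}

\begin{claim}\label{claim_cone}
We have $\dim J_m(X_{l-1})|_{\Sigma_l}\le\dim J_m(H_l)|_{\Sigma_l}$, where $\Sigma_l\subset H_l$ is the zero section.
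\end{claim}

\begin{proof}[Proof of Claim \ref{claim_cone}]
Let $\mathcal I$ be the ideal of $\Sigma_l$ in an open subset of $X_{l-1}$ in which it is closed. On the first infinitesimal neighborhood of $\Sigma_l$, the snake lemma gives a connecting map $\mathcal N_l\to\mathcal T_l\otimes\mathcal I/\mathcal I^2$. It corresponds to a map $\mathcal H\to\mathcal I/\mathcal I^2$, where $H_l=\Spec\Sym\mathcal H$. Write its cokernel as $\mathcal I/\mathcal I'$. On the subscheme defined by $\mathcal I'$ the connecting map vanishes, so the cokernel of the universal map is flat there, by the local criterion of flatness. The universal property of $\Sigma_l$ gives $\mathcal I'=\mathcal I$. Hence the normal cone of $\Sigma_l$ in $X_{l-1}$ is a closed subscheme of $H_l$.

Now consider the deformation to the normal cone over $\mathbb A^1$, and the section given by a point $p\in\Sigma_l$. The relative $m$-jets centered on this section form the spectrum of a positively graded algebra over $\mathbb A^1$. Its fiber dimension is therefore upper semicontinuous. This gives $\dim J_m(X_{l-1})|_p\le\dim J_m(H_l)|_p$ for every $p$, which implies the claim.
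\end{proof}

Let $\epsilon_l$ be the largest dimension of a tangent space of $\Sigma_l$. An $m$-jet of $H_l$ centered on the zero section has the form $(\gamma,t^j\phi)$ with $\gamma\in J_m(\Sigma_l)$ and $1\le j\le m+1$. Take $j$ maximal. If $j\le m$, then $\phi$ and the truncation of $\gamma$ form an $(m-j)$-jet of $X_l$. The lifts of an $(m-j)$-jet of $\Sigma_l$ to an $m$-jet have dimension at most $j\epsilon_l$. With the convention $\dim J_{-1}=0$, Claim \ref{claim_cone} gives
\[
\dim J_m(X_{l-1})|_{\Sigma_l}\le\max_{1\le j\le m+1}\big(j\epsilon_l+\dim J_{m-j}(X_l)\big).
\]
By Claim \ref{claim_tangent} we have $\epsilon_l\le\bar D-c$. Induction on $m$, for all the $X_l$ at once, yields $\dim J_m(X_l)\le(m+1)(\bar D-c)$. For $\Sigma_1\subset Z$ we have $\epsilon_1\le\bar D-c'$, and the second inequality follows.
\end{proof}

We will also apply the proposition to the Serre dual maps $E\to G=F^\vee\otimes\omega$, for which $\bar D=\dim B-a$. A chain of rank $i$ and degree $y$ from such a map satisfies $y\le i(2h-\mu_{\min}(F))$. Hence Riemann--Roch gives
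\begin{equation}\label{eq_dual}
a+\chi(N_l,T_l)=in-ky+i(k-i)h\geq i\big(n+k\mu_{\min}(F)-(k+i)h\big).
\end{equation}

\subsection{The case of an arbitrary bundle}

\begin{proposition}\label{prop_A}
Assume \textup{(A)}. Then the open substacks of $\mathfrak P$ and $\mathfrak P_L$ defined by \eqref{eq_min} are irreducible and lci, of dimensions $D$ and $D-g$, with canonical singularities. In both of them, the locus where $H^1(E\otimes F)\neq0$ has codimension at least two.
\end{proposition}

\begin{proof}
Let $B$ be a chart for the bundles satisfying \eqref{eq_min}. Let $Y$ be the complement of the zero section in $H(E,\cF^\vee\otimes\omega)$, and consider a chain of rank $i$ from a point of $Y$. The maps counted by $\ob(N_\bullet)$ vanish on $N_l$ and take values in $N_1\otimes\omega$. So they are sections of a subsheaf of $\End(E)\otimes\omega$ of rank at most $i(r-1)$.

The Harder--Narasimhan slopes of this subsheaf are at most $2h+w$. A semistable bundle $U$ of such a slope has $h^0(U)\le(g+w)\rk U$. This follows from Riemann--Roch if $\mu(U)>2h$, and from Clifford's inequality $h^0(U)\le\rk U+\frac12\deg U$ if $0\le\mu(U)\le2h$ \cite[Theorem 2.1]{BGN}. By \eqref{eq_dual} and (A), the sum of $a$ and the defect is therefore at least
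\[
i\big(\nu-kw-rh-(r-1)(g+w)\big)>g+r\geq g+2 .
\]
Let $B'$ be either $B$ or $B_L$. Proposition \ref{prop_jets} gives $\dim J_m(Y)\le(m+1)(\dim B'-2)$.

Put $X=H(E^\vee,\cF)|_{B'}$, and let $X^+\subset X$ be the locus where $H^1(E\otimes F)\neq0$. For $\gamma\in J_m(B')$, let $V_\gamma$ and $W_\gamma$ be the kernels of $\gamma^*K^0\to\gamma^*K^1$ and of its transpose. The fiber of $J_m(X)$ over $\gamma$ is $V_\gamma$, and $\dim V_\gamma=\dim W_\gamma+(m+1)a$. If $H^1(E\otimes F)\neq0$ at the center of $\gamma$, then $W_\gamma\neq0$. A non-zero element of $W_\gamma$ has the form $t^j\psi$, where $0\le j\le m$ and $\psi$ defines an $(m-j)$-jet of $Y$. Hence
\begin{equation}\label{eq_transfer}
\begin{aligned}
\dim J_m(X)|_{X^+}&\le(m+1)a+\max_{0\le j\le m}\big(j\dim B'+\dim J_{m-j}(Y)\big)\\
&\le(m+1)(\dim B'+a)-2 .
\end{aligned}
\end{equation}
The complement $X\setminus X^+$ is a vector bundle of rank $a$ over an open subset of $B'$, and every component of $X$ has dimension at least $\dim B'+a$. The case $m=0$ shows that $X$ is irreducible and lci, and that $X^+$ has codimension at least two. Theorem \ref{thm_Mus} gives the rest.
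\end{proof}

\subsection{The case of a very stable bundle}
We will use the following open condition on $F$, which implies stability:
\begin{equation}\label{eq_Lange}
\mu(F/F_1)-\mu(F_1)\geq h\quad\text{for all }F_1\subset F\text{ with }0<\rk F_1<s .
\end{equation}

\begin{proposition}\label{prop_B}
Let $E$ be very stable.
\begin{enumerate}
\item If $a\geq0$ and $\delta\geq0$, then $M_\delta$ is normal and lci of pure dimension $D$, with canonical singularities, and $M_\delta\cap\cQ$ is dense in it.
\item If $a>0$ and $\delta>0$, then $M_\delta\setminus\cQ$ has codimension at least two in $M_\delta$.
\item If $a=b=0$ and $(g,r)\neq(2,4)$, then $M_0\setminus\cQ$ has codimension at least two in $M_0$, and $\operatorname{Sing}M_0$ has codimension at least three.
\item For every $n$, the stack of pairs satisfying \eqref{eq_Lange} is normal of pure dimension $D$, or empty.
\item If $a\geq2$, the locus in $M_0$ where $H^1(E\otimes F)\neq0$ has codimension at least two.
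\end{enumerate}
\end{proposition}

\begin{proof}
By \S\ref{subsec_flags}, $\cQ$ is smooth of pure dimension $D$. For (1)--(4) we apply Proposition \ref{prop_jets} with $A=E^\vee$, taking for $Z$ the locus where $\coker\alpha$ has positive rank. This locus contains the singular points.

Consider a chain of rank $i$, and write $N=N_l$ and $T=T_l$. Its defect is $\chi(N,T)$. If $i=s$, then $T$ is torsion and the defect is non-negative. If $i<s$, then Riemann--Roch and \eqref{eq_vs} give
\begin{equation}\label{eq_defect}
\begin{aligned}
r\chi(N,T)&=(r-i)\big(\chi(A,T)+i(s-i)h\big)+(s-i)\chi(N,A/N)\\
&\geq(r-i)\big(\chi(A,T)+i(s-i)h\big).
\end{aligned}
\end{equation}

(1) Since $T$ is a quotient of $\coker\alpha$, semistability gives
\[
\chi(A,T)\geq(s-i)(a+r\delta)/s\geq0 .
\]
So \eqref{eq_defect} is positive, and we may take $c=0$ and $c'=1$. The case $m=0$ of Proposition \ref{prop_jets} gives the dimension, the lci property and the density. Theorem \ref{thm_Mus} gives the rest.

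(2) Now $\chi(A,T)\geq1$. If $k\geq1$, then $r-i\geq2$ and $r\chi(N,T)\geq(r-i)(1+i)>r$. If $k=0$, then $r=s$ divides $a$, so $\chi(A,T)\geq2$ and $r\chi(N,T)\geq(r-i)(2+i)>r$. In both cases we may take $c'=2$.

(3) Here $r=2s$, and $(r-i)i(s-i)h\geq(s+1)(s-1)h>r$. Again we may take $c'=2$, and $m=0$ gives the first assertion. For $m=1$ we get $\dim J_1(X)|_Z\le2\bar D-2$. Tangent spaces at singular points have dimension at least $\bar D+1$, so $\dim\operatorname{Sing}X\le\bar D-3$.

(4) Let $i<s$, and let $y$ be the degree of the chain. We have $y/i-\mu(N)\geq h$ by \eqref{eq_vs}, and $\mu(T)-y/i\geq h$ by \eqref{eq_Lange}. Hence $\chi(N,T)\geq(r-i)(s-i)h\geq1$, and we conclude as in (1).

(5) For semistable $F$, the right side of \eqref{eq_dual} equals $i((s-i)h+a/s)$. This exceeds $1$ for $1\le i\le s$. Thus $\dim Y\le\dim B-2$, where $B$ is a chart for the semistable bundles and $Y$ is defined as in the proof of Proposition \ref{prop_A}. Now use the first inequality of \eqref{eq_transfer} with $m=0$.
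\end{proof}

\section{SQMs}\label{sec_SQM}

\begin{lemma}\label{lem_codim}
Let $E$ be very stable and $n$ arbitrary. In $\cQ$, the loci where $F$ is not semistable, where $F$ is not stable, where \eqref{eq_Lange} fails, and where $\alpha$ is not surjective have codimensions at least $2$, $(s-1)h$, $1$ and $k$, respectively.
\end{lemma}

\begin{proof}
By \S\ref{subsec_flags}, the flags $S_1\subset S\subset E$ of a given type, with $0<s_1=\rk S_1<s$, form a scheme of dimension
\[
D-s_1(s-s_1)\big(h+\mu(S_1)-\mu(S/S_1)\big).
\]
The degrees of subsheaves of $E$ are bounded above, so each of the first three loci is covered by finitely many such schemes. This gives the first three bounds.

If $\alpha$ is not surjective, then $E/S$ has torsion, and there is a flag $S\subset S'\subset E$ with $S'/S$ of length one. These flags form a scheme of dimension $s+(D-r)=D-k$.
\end{proof}

\begin{proposition}\label{prop_SQM}
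Assume \textup{(A)} or \textup{(B)}, and let $\delta\geq0$. The following statements hold, and so do their analogues for the fibers over $L$, with $D-g$ in place of $D$.
\begin{enumerate}
\item $M_\delta$ is irreducible and lci of dimension $D$, with canonical singularities.
\item The complement of $\cQ^\circ$ has codimension at least two in $\cQ$. The same holds in $M_\delta$ if $a>0$ and $\delta>0$.
\item If $k=1$, the general quotient is locally free. If $k\geq2$, the map $u:\cQ\dashrightarrow\cQ'$ given by $F'=E/F^\vee$ is an isomorphism in codimension one.
\item If $a\geq2$ and $\delta>0$ is generic, then $M_\delta$ is locally factorial.
\end{enumerate}
In \textup{(4)}, the group $\Pic(M_{\delta,L})$ is generated by $\lambda$ and $\eta$.
\end{proposition}

\begin{proof}
The map $u$ identifies the loci of surjective pairs in $\cQ$ and $\cQ'$. So, by symmetry, (3) follows once the non-surjective pairs have codimension at least $k$ in $\cQ$.

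First assume (A). Part (1) follows from \eqref{eq_min} and Proposition \ref{prop_A}. By the same proposition, the maps to $\Bun_{s,d}$ and to its fiber $\Bun_{s,\tilde L}$ are smooth outside codimension two. The bundles which are not semistable have codimension at least $(s-1)h+1\geq2$ in these stacks, so we may assume that $F$ is semistable. Then $\mu_{\min}(E\otimes F)\geq\nu/s-w>2g$. Hence $H^0(E\otimes F)$ surjects onto the sum of the fibers at any two points of $C$. The non-surjective matrices at one point have codimension $k+1$. So the maps $\alpha$ which are not generically surjective have codimension at least $2(k+1)$, and those which are not surjective have codimension at least $k$. This proves (2) and (3).

Next assume (B). Codimension bounds and canonical singularities pass to general fibers. Thus Proposition \ref{prop_B} and Lemma \ref{lem_codim} give everything in (1)--(3) except irreducibility. They also show that $\cQ^\circ$ is dense in each $M_\delta$. By normality, it remains to see that $M_0$ and $M_{0,L}$ are non-empty and connected.

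Let $\mathfrak Z$ be the stack of semistable $F$ with $H^0(E\otimes F)\neq0$. The map $M_0\to\mathfrak Z$ is a $\C^*$-torsor followed by a proper surjection whose fibers are projective spaces. If $a>0$, then $\mathfrak Z$ contains all semistable bundles. If $a=0$, then $\mathfrak Z$ is the preimage of a closed subset of the moduli space $M_C(s,d)$. This subset meets each $M_C(s,\tilde L)$ in the zero locus of a generalized theta function, which is a section of an ample line bundle \cite{DN}, \cite[\S3]{Hof}. That locus is non-empty and connected, since $\dim M_C(s,\tilde L)\geq3$. The map from the stack to the moduli space is closed with connected fibers. So in both cases $\mathfrak Z$ and $\mathfrak Z_L$ are non-empty and connected, as required.

For (4), use (2) together with Proposition \ref{prop_A} or \ref{prop_B}(5). Outside codimension two, $M_\delta$ is open in a vector bundle over an open substack of the smooth stack $\Bun_{s,d}$. Hence every divisor class on $M_\delta$ is the pullback of a line bundle on $\Bun_{s,d}$. The same argument applies to $M_{\delta,L}$. Finally, the $\C^*$-torsor over $\Bun_{s,\tilde L}$ associated with $\lambda$ is the stack of bundles with an isomorphism $\det F\simeq\tilde L$. Its Picard group is generated by $\eta$ \cite[Theorem 3.1]{Hof}. So $\lambda$ and $\eta$ generate $\Pic(\Bun_{s,\tilde L})$.
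\end{proof}

The next lemma is the reason why the cones change when $a\le1$. For general $E$, compare \cite[Theorem 0.3]{RT}.

\begin{lemma}\label{lem_one}
Let $E$ be very stable and $a\le1$. At a general point of each component of $\cQ$, the bundle $F$ is stable and $h^0(E\otimes F)=1$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem_codim} we may work over a chart $B$ for the bundles satisfying \eqref{eq_Lange}. The scheme of pairs over $B$ is normal by Proposition \ref{prop_B}(4). So each of its components $X$ is a union of fibers over $B$. Over a smooth dense open subset $Z$ of its image, $X$ is a vector bundle with the zero section removed.

Take $F\in Z$, and put $V=\Hom(E^\vee,F)$ and $W=\Hom(F,E^\vee\otimes\omega)$. Then $X$ is smooth along $V\setminus0$, and $\operatorname{codim}Z=\dim V-a=\dim W$. If $W=0$, then $\dim V=a\le1$.

Suppose $W\neq0$. Every element of $V$ deforms along $Z$, so the Petri map $\alpha\otimes\psi\mapsto\alpha\psi$ takes values in the conormal space of $Z$. By \eqref{eq_smooth}, it kills no non-zero decomposable tensor. Its projectivized kernel thus misses the Segre variety, so its rank is at least $\dim V+\dim W-1$. Hence $\dim V=1$.
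\end{proof}

\section{Nef classes}\label{sec_nef}

By \cite{DN}, a positive multiple of $\theta_0$ on $M_{0,L}$ is the pullback of an ample line bundle on $M_C(s,\tilde L)$. For the other classes we have the following inequality, which needs no assumption on $n$ or on the Picard number.

\begin{proposition}\label{prop_nef}
Let $\Gamma\to\mathfrak P$ be a morphism from a smooth projective curve whose general point is $\delta$-semistable, where $\delta\geq0$. Then $\deg_\Gamma\theta_\delta\geq0$.
\end{proposition}

\begin{proof}
By Grothendieck--Riemann--Roch on $\Gamma\times C$, we have
\begin{equation}\label{eq_GRR}
\deg\eta=\ch_2(\cF)-h\deg\lambda,\qquad\deg\theta_\delta=\tau\deg\lambda-\ch_2(\cF).
\end{equation}
Take the Harder--Narasimhan filtration of $\cF$ on the generic fiber of $\Gamma\times C\to C$. Extend it to saturated subsheaves $\cF_1\subset\dots\subset\cF_m=\cF$. Let $\cG_j=\cF_j/\cF_{j-1}$ have rank $s_j$, slope $\ell_j$ along $\Gamma$, and degree $d_j$ along $C$. Thus $\ell_1>\dots>\ell_m$.

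A torsion free sheaf which is semistable on the generic fiber satisfies Bogomolov's inequality (see \cite{Mor}, \cite[\S7.3]{HL}). Together with the Hodge index theorem, this gives
\[
2s_j\ch_2(\cG_j)\le c_1(\cG_j)^2\le2s_j\ell_jd_j .
\]
Put $z_j=\sum_{i\le j}(\tau s_i-d_i)$, so that $z_m=\delta$. The pullback of $E^\vee$ is trivial along $\Gamma$. Hence $\ell_1\geq0$, and $\alpha$ factors through $\cF_p$, where $p$ is the last index with $\ell_p\geq0$. Semistability at a general point of $\Gamma$ gives $z_j\geq0$ for all $j$, and $z_j\geq\delta$ for $j\geq p$. Therefore
\[
\deg\theta_\delta\geq\sum_j\ell_j(\tau s_j-d_j)=\sum_{j<m}(\ell_j-\ell_{j+1})z_j+\ell_m\delta\geq\ell_p\delta\geq0 .\qedhere
\]
\end{proof}

Semistability is a closed condition on $\delta$. So if a projective scheme $M_\delta$ or $M_{\delta,L}$ is the same for all generic $\delta$ in an interval, then $\theta_{\delta'}$ is nef on it for every $\delta'$ in the closure of that interval. Letting $\delta\to\infty$, we see that $\lambda$ is nef on $\cQ$.

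\section{Canonical divisors}\label{sec_canonical}

We write $\equiv$ for numerical equivalence over $\Pic^n(C)$. For $n\gg0$, the formulas of this section are \cite[Proposition 8.1, Lemma 9.2]{GI}. We check that they hold in our range.

If $\Gamma$ lies in a fiber of $\det$, then $c_1(\cF)^2=2d\deg\lambda$ on $\Gamma\times C$. Hence Grothendieck--Riemann--Roch and \eqref{eq_GRR} give
\begin{equation}\label{eq_det}
\det R\pi_*(E\otimes\cF)\equiv\frac as\lambda-r\theta_0,\qquad\det R\pi_*\End(\cF)\equiv-2s\theta_0 .
\end{equation}

\begin{proposition}\label{prop_K}
Assume \textup{(A)} or \textup{(B)}, and let $\delta>0$ be generic. On $M_\delta$ and on $M_{\delta,L}$ we have
\[
-K\equiv\frac as\lambda+(s-k)\theta_0 .
\]
If $k\geq1$, this class equals $\frac bk\lambda+(k-s)\theta'_0$.
\end{proposition}

\begin{proof}
The canonical bundle of $\Bun_{s,d}$ is $\det R\pi_*\End(\cF)$. By Proposition \ref{prop_SQM}, the equations in \S\ref{subsec_local} form a regular sequence. Adjunction gives
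\[
-K=\det R\pi_*(E\otimes\cF)-\det R\pi_*\End(\cF),
\]
and the fibers of $\det$ have trivial normal bundle. Now apply \eqref{eq_det}. The last assertion follows from the identity $\theta_0+\theta'_0=\frac{r\nu}{sk}\lambda$.
\end{proof}

Let $k\geq2$. On the locus of surjective pairs there is an exact sequence
\begin{equation}\label{eq_univ}
0\to\cF^\vee\to E\to\cF'\to0 .
\end{equation}
It gives $u^*\lambda'=\lambda$. With Serre duality it gives $u^*\eta'=-\eta-2h\lambda$ up to algebraic equivalence. Hence $\theta'_\delta$ is the pullback by $u$ of the class $(\frac{n+\delta}{k}-h)\lambda'-\eta'$, which plays the role of $\theta_\delta$ on $\cQ'$.

\section{Proof of the main results}\label{sec_proof}

\subsection{The case $\min\{a,b\}\geq2$}

\begin{proof}[Proof of Theorem \ref{thm_cones}(1)]
Note that (A) implies $a,b\geq2$. By Proposition \ref{prop_SQM}, the $\mathsf M_i$ and $\mathsf M'_j$ are SQMs of $\cQ_L$, and $\lambda,\eta$ generate the Picard group. The morphism $\mathsf M_1\to M_C(s,\tilde L)$ is surjective with general fiber $\PP^{a-1}$. So $\theta_0$ is semiample on $\mathsf M_1$, numerically non-trivial, and not big. It follows that the Picard number is two, that $\lambda,\eta$ form a basis, and that $\theta_0$ spans an edge of $\Mov(\cQ_L)$ and of $\Eff(\cQ_L)$.

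By \S\ref{sec_nef}, each of the stated cones is contained in the corresponding nef cone. Suppose that $\mathsf M_i$ and $\mathsf M_{i+1}$ had a common ample class. Then the birational map between them would be an isomorphism. Their universal pairs agree outside codimension two, so they would agree everywhere by normality. This contradicts the choice of $\delta_i$. The same argument applies to the $\mathsf M'_j$. It remains to examine the ray spanned by $\lambda$, and the second edges of the movable and effective cones.

For $k\le1$ we argue as in \cite[\S9]{GI}. The map $\alpha\mapsto\wedge^s\alpha$ defines a morphism $f:\cQ_L\to\PP(\Hom(\wedge^sE^\vee,\tilde L))$ with $f^*\cO(1)=\lambda$.

If $k=0$, the target of $f$ is $|L|$. Since $n>rh\geq g$, we have $\dim|L|\le n<rn-g=\dim\cQ_L$. So $\lambda$ is not big, and it spans the second edge of both cones.

If $k=1$, the target is $\PP(\Hom(E,L))$, and $f$ is birational by Proposition \ref{prop_SQM}(3). The target thus has dimension $D-g=b-1$. Since the Picard number is two, $f$ has exactly one exceptional prime divisor. By Proposition \ref{prop_K}, its class is a positive multiple of $K+b\lambda\equiv(s-1)\theta'_0$. Hence $\lambda$ spans an edge of $\Mov(\cQ_L)$, and $\theta'_0$ spans an edge of $\Eff(\cQ_L)$.

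If $k\geq2$, then $\theta'_0$ spans the second edge of both cones by symmetry. Suppose that $\lambda$ is ample on $\cQ_L$ or on $\cQ'_L$. Then these varieties have a common ample class, so $u$ is an isomorphism between them. The sheaf $E/\cF^\vee$ on the Cohen--Macaulay variety $\cQ_L\times C$ has projective dimension at most one and is locally free outside codimension three. It is therefore reflexive, and hence equal to the vector bundle $\cF'$.

So \eqref{eq_univ} defines a morphism from $\cQ_L\times C$ to the Grassmann bundle of $E$, which has dimension $sk+1$. Let $\xi$ be the first Chern class of the tautological quotient minus $k\mu(E)[\mathrm{pt}]$. This is the Pl\"ucker class for a $\Q$-twist of $E$ of degree zero, so $\xi^{sk+1}=0$. Its pullback is $\lambda+\nu[\mathrm{pt}]$, and the K\"unneth formula gives $\lambda^{sk}=0$. On the other hand,
\[
\dim\cQ_L=a-1+(s^2-1)h=b-1+(k^2-1)h\geq\max\{s,k\}^2\geq sk .
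\]
This contradicts the ampleness of $\lambda$.
\end{proof}

\subsection{The case $\min\{a,b\}\le1$}

\begin{proof}[Proof of Theorem \ref{thm_cones}(2)]
The general fiber $\cQ_L$ is smooth, and $\cQ_L\setminus\cQ_L^\circ$ has codimension at least two by Lemma \ref{lem_codim}. Suppose $a\le1$. By Lemma \ref{lem_one}, the morphism $\cQ^\circ_L\to M_C(s,\tilde L)$ is generically finite on every component. So $\theta_0$ is big on every component.

If $b\le1<a$, then $k>s\geq2$. By Lemma \ref{lem_codim}, $u$ is an isomorphism in codimension one. The same argument for $\cQ'$ shows that $\theta'_0$ is big.
\end{proof}

\subsection{The Fano type property}

\begin{proof}[Proof of Theorem \ref{thm_Fano}]
The assertions on irreducibility and singularities follow from Proposition \ref{prop_SQM} and, under (B), from the smoothness of $\cQ$ and $\cQ_L$. We look for a model $Y$ as in Lemma \ref{lem_FT}. By Proposition \ref{prop_SQM}(3) we may assume $s\geq k$, so that $a\le b$.

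If $s>k$, put $\delta^*=a/(s-k)\geq0$, and let $Y=M_\delta$ for a generic $\delta$ slightly larger than $\delta^*$. Then $-K_Y\equiv(s-k)\theta_{\delta^*}$ by Proposition \ref{prop_K}. If $s=k$, let $Y=\cQ$, so that $-K_Y\equiv\frac as\lambda$. In the latter case $a=s(2d+e-2sh)$ is a positive multiple of $s$, so $a\geq2$.

In both cases $-K_Y$ is nef over $\Pic^n(C)$ by \S\ref{sec_nef}. By Proposition \ref{prop_SQM}, $Y$ and $Y_L$ have canonical singularities, and the maps $\cQ\dashrightarrow Y$ and $\cQ_L\dashrightarrow Y_L$ are birational and contract no divisor. It remains to show that $-K_{Y_L}$ is big.
\begin{itemize}
\item If $a\geq2$, this class lies in the interior of the effective cone by Theorem \ref{thm_cones}(1).
\item If $a=1$, then $s>k$, and $Y_L$ is isomorphic to $\cQ_L$ in codimension one. On $\cQ_L$ the class $\lambda$ is nef and $\theta_0$ is big, so $\frac1s\lambda+(s-k)\theta_0$ is big.
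\item If $a=0$, then $s>k$ and $\delta^*=0$. The morphism $Y_L\to M_C(s,\tilde L)$ is generically finite by Lemma \ref{lem_one}, so $\theta_0$ is big on $Y_L$.
\end{itemize}
Thus Lemma \ref{lem_FT} applies to $\cQ_L$, and to $\cQ$ over $\Pic^n(C)$.
\end{proof}

\subsection{The case $a=b=0$}
In this subsection $s=k$, $d+n=2sh$, $(g,r)\neq(2,4)$, and $E$ is general. If $F$ has rank $s$ and degree $d$, then $F^\vee\otimes\omega$ has rank $k$ and degree $n$. The spaces
\[
V=\Hom(E^\vee,F),\qquad W=\Hom(F,E^\vee\otimes\omega)=\Hom(E,F^\vee\otimes\omega)
\]
have the same dimension. We use this to construct a second birational map $\cQ\dashrightarrow\cQ'$.

We have $(s-1)h\geq2$ and $k\geq2$. So by Proposition \ref{prop_B}(3) and Lemma \ref{lem_codim}, the pairs in $M_0$ and $M'_0$ are surjective and have stable bundle outside codimension two.

\begin{lemma}\label{lem_small}
The loci in $M_0$ and $M'_0$ where $\dim V\geq2$ have codimension at least two.
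\end{lemma}

\begin{proof}
Suppose not, and let $E$ vary. Consider the smooth stack of $(E,F)$ with $E$ very stable and $F$ stable. For some $j\geq2$, it has a smooth irreducible locally closed substack $Z$ of codimension at most $j+1$, dominating the first factor, on which $\dim V=j$. For general $E$, the preimages of $Z$ in $M_0$ and $M'_0$ have codimension at most one. Hence the following hold at a general point of $Z$.
\begin{itemize}
\item The general $\alpha\in V$ is surjective.
\item The general $\psi:F\to E^\vee\otimes\omega$ in $W$ is injective.
\item The singular points of $M_0$ form a cone of codimension at least two in $V$, by Proposition \ref{prop_B}(3).
\end{itemize}

The Petri map $\alpha\otimes\psi\mapsto(-\psi\alpha,\alpha\psi)$ takes values in the conormal space of $Z$. Let $U\subset V$ be a general subspace of dimension two, and let $R\subset U\otimes W$ be the kernel of the Petri map. Then $\dim R\geq j-1$. By \eqref{eq_smooth}, $R$ contains no non-zero decomposable tensor. So for $0\neq\alpha_1\in U$, the map $R\to(U/\C\alpha_1)\otimes W\simeq W$ is injective. Denote its image by $W(\alpha_1)$.

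If $\alpha_1$ is surjective, then $W(\alpha_1)$ contains no injective map. Indeed, let $\alpha_1,\alpha_2$ be a basis of $U$, and suppose that $\alpha_1\otimes\psi_1-\alpha_2\otimes\psi_2\in R$ with $\psi_2$ injective. Since $\psi_1\alpha_1=\psi_2\alpha_2$, the map $\alpha_2$ vanishes on $\ker\alpha_1$. Thus $\alpha_2\in\Hom(F,F)\,\alpha_1=\C\alpha_1$, which is absurd.

It follows that $\dim R=j-1$, and that $W(\alpha_1)$ is a hyperplane contained in the proper closed subset of non-injective maps. There are only finitely many such hyperplanes. Hence two linearly independent choices of $\alpha_1$ give the same hyperplane $W_0$, and $R\subset U\otimes W_0$. In $\PP(U\otimes W_0)=\PP^{2j-3}$, the subspace $\PP(R)$ of dimension $j-2$ meets the Segre variety, which has dimension $j-1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_CY}]
The first assertions follow from the smoothness of $\cQ$ and Propositions \ref{prop_SQM} and \ref{prop_K}.

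Let $X\subset M_0$ and $X'\subset M'_0$ be the open subvarieties where the bundle is stable and $\dim V=1$. On $X$, the line bundle $\pi_*(E\otimes\cF)$ is trivialized by $\alpha$. So the line bundle $\ell=R^1\pi_*(E\otimes\cF)$ is the inverse of $\det R\pi_*(E\otimes\cF)$. Serre duality gives a family of pairs
\begin{equation}\label{eq_v}
E\longrightarrow\cF^\vee\otimes\omega\otimes\ell ,
\end{equation}
and hence a morphism $X\to X'$. The same construction on $X'$ gives its inverse. By Lemmas \ref{lem_codim}, \ref{lem_small} and Proposition \ref{prop_B}(3), we obtain a birational map $v:\cQ\dashrightarrow\cQ'$ which is an isomorphism in codimension one.

For general $L$, the map $v$ restricts to an isomorphism in codimension one from $\cQ_L$ to $\cQ'_{L^*}$, where $L^*=\omega^s\otimes\det E\otimes L^{-1}$. We use the name $\theta'_0$ also for the class $(\frac nk-h)\lambda'-\eta'$ on $\cQ'$. By \eqref{eq_det} and \eqref{eq_v}, we have $\ell\equiv2s\theta_0$ and
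\[
v^*\lambda'\equiv2s^2\theta_0-\lambda,\qquad v^*\theta'_0\equiv\theta_0 .
\]
By \S\ref{sec_canonical}, we also have $u^*\lambda'\equiv\lambda$ and $u^*\theta'_0\equiv2h\lambda-\theta_0$. So $\sigma=v^{-1}\circ u:\cQ_L\dashrightarrow\cQ_{L^*}$ satisfies
\begin{equation}\label{eq_matrix}
\sigma^*\lambda\equiv(4s^2h-1)\lambda-2s^2\theta_0,\qquad\sigma^*\theta_0\equiv2h\lambda-\theta_0 .
\end{equation}
Since $L^{**}=L$, the square $\Phi=\sigma^2$ is a birational automorphism of $\cQ_L$. It is an isomorphism in codimension one, so it acts on $N^1(\cQ_L)_\R$ and preserves the pseudoeffective cone.

The matrix $P$ of \eqref{eq_matrix} has determinant $1$ and trace $4s^2h-2>2$. Hence $P^2$ has distinct positive irrational eigenvalues. The map $\R^2\to N^1(\cQ_L)_\R$ given by $(x,y)\mapsto x\lambda+y\theta_0$ intertwines $P^2$ and $\Phi^*$. Its kernel is a rational invariant subspace. The kernel is not all of $\R^2$, because $\theta_0$ is big by Lemma \ref{lem_one}, so it is zero. Thus $\lambda$ and $\theta_0$ are independent, and $\Phi$ has infinite order.

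Finally, $P$ preserves the indefinite form
\[
q=s^2x^2+2s^2hxy+hy^2=s^2(x+hy)^2-h(s^2h-1)y^2,
\]
whose isotropic lines are the eigenlines of $P$. The intersection of the pseudoeffective cone with our plane is closed, convex and invariant under $P^{\pm2}$, and it contains no line. It contains $\theta_0$, and $q(\theta_0)>0$. Iterating $P^{\pm2}$ shows that it contains the cone $\{q\geq0,\ x+hy\geq0\}$. If it contained any other vector, iterating again would produce a line in it. So the two cones are equal, and their edges are irrational. The pseudoeffective cone of a Mori dream space is rational polyhedral \cite{HK}, so $\cQ_L$ is not a Mori dream space.
\end{proof}

\end{document}
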